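\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,float}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\gb}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}
\newcommand{\mat}[3]{\left(\begin{smallmatrix}#1&#2\\#2&#3\end{smallmatrix}\right)}
\renewcommand{\arraystretch}{1.3}

\begin{document}
\title[A short proof of Wang's identities]
{A short proof of Wang's identities for Zagier's rank two Nahm sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang established the modularity of the seventh, eighth and ninth of Zagier's
rank two examples for Nahm's problem through nine Rogers--Ramanujan type
identities. His proof uses twelve entries of Slater's list, contour integrals
and machine verification of theta function identities. We derive all nine
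identities, with none of these tools, from one recurrence for Gaussian
binomial coefficients and a limiting case of the $q$-Gauss sum. Each example
becomes a single formula with a parameter $c=1,2,3$, and the products are read
off from the triple and quintuple product identities. The levels are checked
by hand.
\end{abstract}

\maketitle

\section{Introduction}

Write $q=e^{2\pi i\tau}$ and $q^x=e^{2\pi ix\tau}$ with $\mathrm{Im}\,\tau>0$.
The model for all the results in this paper is the pair of Rogers--Ramanujan
identities
\begin{align}\label{RR}
\sum_{n\ge0}\frac{q^{n^2+bn}}{(q)_n}=\frac{1}{(q^{1+b},q^{4-b};q^5)_\infty},
\qquad b=0,1.
\end{align}
Our notation is $(a)_n=(a;q)_n=\prod_{0\le k<n}(1-aq^k)$ for
$0\le n\le\infty$, and $(a_1,\dots,a_m;q)_n=(a_1)_n\cdots(a_m)_n$. We put
$1/(q)_n=0$ for $n<0$.

The products show that the sums in \eqref{RR} are modular up to powers of $q$.
Nahm's problem asks for all rational $(A,B,C)$, with $A$ a positive definite
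symmetric $r\times r$ matrix, for which
\[
f_{A,B,C}(q)=\sum_{n\in\mathbb{Z}_{\ge0}^r}
\frac{q^{\frac12n^{\mathrm T}An+n^{\mathrm T}B+C}}{(q)_{n_1}\cdots(q)_{n_r}}
\]
is a modular function. For $r=2$, Zagier \cite[Table 2]{Zagier} listed eleven
sets of candidates, now called Examples 1--11. Wang \cite{Wang} went through
this list. Examples 1--4, 6, 10 and 11 were covered by earlier results,
including those of Zagier, Vlasenko--Zwegers, Lee, Calinescu--Milas--Penn and
Cherednik--Feigin; see \cite[Section 1]{Wang}. Example 5 was settled afterwards
by Cao, Rosengren and Wang \cite{CRW}.

The main new results of \cite{Wang} are its Theorems 3.7--3.9. They give nine
product formulas, and modularity with explicit levels, for Examples 7, 8 and 9.
Wang cuts each sum into two pieces and identifies the eighteen pieces by means
of entries 31--33, 59--61, 80--82 and 117--119 of Slater's list \cite{Slater}.
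In Example 8 the sums must first be transformed by a contour integral, and the
pieces are joined again by three theta function identities verified with the
algorithm of Frye and Garvan \cite{FG}. Recently Fang \cite{Fang} treated one
vector $B$ for each matrix, also by reduction to single sum identities of
Rogers--Ramanujan type.

Our purpose is to give a short proof of Wang's three theorems, which are
Theorems \ref{thm-7}--\ref{thm-9} below. (One value of $C$ has to be
corrected; see Remark \ref{rem-C}.) The proof assumes no identity of
Rogers--Ramanujan type and needs neither integrals nor a computer. It shows
directly that the three sums of each example are the cases $c=1,2,3$ of one
theta series.

The method is that of Bailey pairs, and our two lemmas on $q$-series, though
proved in full, are classical in substance. Lemma \ref{lem-B} consists of cases
of Bailey's lemma, whose iteration and $q\to1/q$ duality are due to Andrews
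\cite{Andrews}; for bilateral forms see \cite{BMS}. The computation behind
\eqref{B2} also occurs in \cite[Section 23.2]{Rank3}. The finite sums in Lemma
\ref{lem-U} are combinations of configuration sums of Andrews, Baxter and
Forrester \cite{ABF}, and their values amount to Bailey pairs of Rogers and
Slater; see the survey \cite{Warnaar}. The closest earlier work is that of Foda
and Quano \cite{FQ}, who inserted such sums into the Bailey chain. Their
Virasoro character formulas include sums with the matrix of Example 8 in which
one index has fixed parity. Bytsko \cite[Sections 2--3]{Bytsko} stated product
formulas for Example 8 on the strength of computer checks, and suggested that
Bailey pairs would prove them.

The saving here comes from two choices. We let one index run over both
parities, so that Example 8 is never dissected and its product appears at once.
We also keep the value $c=3$ in the recurrence, so that the third vector $B$
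needs no separate form of Bailey's lemma.

Section \ref{sec-pre} contains the two lemmas and a modularity criterion.
Section \ref{sec-ex} treats the three examples in turn, and ends with a brief
account of the other six examples proved in \cite{Wang}.

\section{Preliminaries}\label{sec-pre}

\subsection{Auxiliary identities}
Let $J_m=(q^m;q^m)_\infty$ and $J_{a,m}=(q^a,q^{m-a},q^m;q^m)_\infty$. Sums
over $k$ and $r$ run over $\mathbb{Z}$. We quote from \cite[Appendix II]{GR}
Euler's two identities, the limiting $q$-Gauss sum and the triple product
identity:
\begin{gather}
\sum_{n\ge0}\frac{q^{\binom n2}z^n}{(q)_n}=(-z)_\infty,\qquad
\sum_{n\ge0}\frac{z^n}{(q)_n}=\frac1{(z)_\infty}\quad
(\text{the latter for }|z|<1),\label{Euler}\\
\sum_{n\ge0}\frac{(a)_n\,q^{\binom n2}(-b/a)^n}{(q)_n(b)_n}
=\frac{(b/a)_\infty}{(b)_\infty},\label{Gauss}\\
\sum_r(-1)^rq^{\binom r2}z^r=(z,q/z,q;q)_\infty.\label{JTP}
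\end{gather}
We also quote the quintuple product identity \cite[Exercise 5.6]{GR}
\[
\sum_r(-1)^rq^{r(3r-1)/2}z^{3r}(1+zq^r)
=(q,-z,-q/z;q)_\infty(qz^2,q/z^2;q^2)_\infty.
\]
Let $s(m)=0,1,1,0,-1,-1$ for $m\equiv0,1,\dots,5\pmod 6$. Then
\[
s(-m)=s(m+3)=-s(m),\qquad s(3-m)=s(m),\qquad (-1)^rs(r+1)=s(2r+2).
\]
The series in the quintuple product identity is
$\sum_rs(r+1)q^{r(r-1)/6}z^r$. Taking base $q^m$ and $z=\pm q^a$ with
$0<a<m/2$ gives
\begin{align}
\sum_rs(r+1)q^{mr(r-1)/6+ar}&=\frac{J_mJ_{2a,m}}{J_{a,m}},\label{Qplus}\\
\sum_rs(2r+2)q^{mr(r-1)/6+ar}&=\frac{J_{a,m}J_{m-2a,2m}}{J_{2m}}.\label{Qminus}
\end{align}

For $L\ge0$ we use the centred Gaussian coefficient
\[
\gb Lk=\frac{(q)_L}{(q)_{(L-k)/2}(q)_{(L+k)/2}},
\]
taken to be zero unless $|k|\le L$ and $k\equiv L\pmod 2$. We also put
\[
\theta_k=\begin{cases}(-q^{1/2})_\infty^2,&k\text{ even},\\
2q^{1/8}(-q)_\infty^2,&k\text{ odd}.\end{cases}
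\]

\begin{lemma}\label{lem-B}
Let $(\alpha_k)_{k\in\mathbb{Z}}$ be bounded and let
$\beta_L=\sum_k\alpha_k\gb Lk$. Then
\begin{align}
\sum_{L\ge0}\frac{q^{L^2/4}}{(q)_L}\beta_L
&=\frac1{(q)_\infty}\sum_kq^{k^2/4}\alpha_k,\label{B0}\\
\sum_{L,j\ge0}\frac{q^{L^2/2+Lj+j^2}}{(q)_L(q)_j}\beta_L
&=\frac1{(q)_\infty}\sum_kq^{k^2/2}\alpha_k,\label{B1}\\
\sum_{L,j\ge0}\frac{q^{L^2/4-Lj/2+j^2/2}}{(q)_L(q)_j}\beta_L
&=\frac1{(q)_\infty}\sum_k\theta_kq^{k^2/8}\alpha_k.\label{B2}
\end{align}
\end{lemma}

\begin{proof}
The quadratic forms on the left are positive definite, the Gaussian
coefficients are bounded, and only $|k|\le L$ contributes. Hence all sums
converge absolutely, and it suffices to treat $\beta_L=\gb Lk$ for a single
$k$. By symmetry we may take $k\ge0$. All three formulas come from
\begin{align}\label{kernel}
\sum_{L\ge0}\frac{q^{L^2/4}(xq^{-L/2})_\infty}{(q)_L}\gb Lk
=\frac{q^{k^2/4}(xq^{k/2},xq^{-k/2};q)_\infty}{(q)_\infty}.
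\end{align}
To see \eqref{kernel} for $x\ne0$, put $L=k+2n$. The left side is then
\[
\frac{q^{k^2/4}(xq^{-k/2})_\infty}{(q)_k}
\sum_{n\ge0}\frac{(q^{1+k/2}/x)_n\,q^{\binom n2}(-xq^{k/2})^n}
{(q)_n(q^{k+1})_n},
\]
which is summed by \eqref{Gauss}. Letting $x\to0$ gives \eqref{B0}.

For $M\ge0$ with $M\equiv k\pmod2$, the choice $x=q^{1+M/2}$ gives
\[
\sum_{L+2j=M}\frac{q^{L^2/4}}{(q)_L(q)_j}\gb Lk=\frac{q^{k^2/4}}{(q)_M}\gb Mk.
\]
Multiplying by $q^{M^2/4}$ and summing over $M$ by \eqref{B0}, we get
\eqref{B1}.

Finally take $x=-q^{1/2}$ and expand $(xq^{-L/2})_\infty$ by \eqref{Euler}.
The product $q^{k^2/8}(-q^{(1+k)/2},-q^{(1-k)/2};q)_\infty$ is unchanged by
$k\to k+2$, so it equals $\theta_k$. This proves \eqref{B2}.
\end{proof}

To describe the sequences that we insert, set
\begin{align}\label{E}
E_L=\sum_{i\ge0}\frac{q^{(L-2i)^2/8}}{(q)_i}=q^{L^2/8}(-q^{(1-L)/2})_\infty.
\end{align}
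The product shows that $E_{L+2}=(1+q^{(L+1)/2})E_L$. Define $t$ on
$\mathbb{Z}$ by $t(-m)=t(m+4)=-t(m)$ and
\[
t(1)=t(3)=E_0=(-q^{1/2})_\infty,\qquad
t(2)=q^{-1/16}E_1=2q^{1/16}(-q)_\infty.
\]

\begin{lemma}\label{lem-U}
For the following sequences $\alpha_k$, the table gives
$\beta_L=\sum_k\alpha_k\gb Lk$ for all $L\ge0$.
\[
\begin{array}{cc|ccc}\hline
&\alpha_k&c=1&c=2&c=3\\\hline
\mathrm{(a)}&s(c-k)q^{k(k+c)/6}&1&q^{L/2}&-q^{-1/3}(1-q^L)\\
\mathrm{(b)}&s(c-k)q^{k(k-2c)/12}&q^{L^2/4}&q^{L^2/4-L/2}
 &q^{L^2/4-L+1/3}(1-q^L)\\
\mathrm{(c)}&t(c-k)q^{k(3k+2c)/16}&E_L&q^{-1/16}E_{L+1}&q^{L/2}E_L\\\hline
\end{array}
\]
\end{lemma}

\begin{proof}
Let $(p,\sigma)$ be $(3,s)$ or $(4,t)$. For $c\in\mathbb{Z}$ put
\[
U_c(L)=\sum_k\sigma(c-k)q^{k((p-1)k+2c)/(4p)}\gb Lk.
\]
Then $U_c(0)=\sigma(c)$. The change $k\to-k$ shows that $U_{-c}=-U_c$, so
$U_0=0$. Apply the $q$-Pascal rule
\[
\gb{L+1}k=\gb L{k+1}+q^{(L+1-k)/2}\gb L{k-1},
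\]
and replace $k$ by $k-1$ in the first resulting sum and by $k+1$ in the
second. Since $\sigma(c+1-k)=-\sigma(c+1-p-k)$, we find
\[
U_c(L+1)=-q^{\frac{p-1-2c}{4p}}U_{c+1-p}(L)
+q^{\frac{p-1+2c}{4p}+\frac L2}U_{c-1}(L).
\]
Thus the step $L\to L+1$ sends $(U_1,U_2,U_3)$ to
\begin{align*}
&\bigl(U_1,\ \ q^{(L+1)/2}U_1,\ \ q^{2/3+L/2}U_2-q^{-1/3}U_1\bigr)
&&\text{if }p=3,\\
&\bigl(q^{1/16}U_2,\ \ q^{-1/16}(1+q^{(L+1)/2})U_1,\ \ q^{9/16+L/2}U_2\bigr)
&&\text{if }p=4.
\end{align*}
Rows (a) and (c) follow by induction. Row (a) is an identity of Laurent
polynomials in $q^{1/6}$. Replacing $q$ by $1/q$ multiplies $\gb Lk$ by
$q^{(k^2-L^2)/4}$ and turns (a) into (b).
\end{proof}

\subsection{A fact about modular functions}
Call a product of integer powers of the $J_m$ and $J_{a,m}$ ($0<a<m$)
\emph{balanced} if the exponents add up to zero. Define $\mu$ and $\nu$
additively on such products by
\[
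\mu(J_m)=\frac m{24},\quad \mu(J_{a,m})=\frac{(m-2a)^2}{8m},\quad
\nu(J_m)=\frac1m,\quad \nu(J_{a,m})=\frac3m.
\]

\begin{lemma}[Robins {\cite[Theorem 3]{Robins}}]\label{lem-R}
Let $P$ be balanced, and let $h,N$ be positive integers such that $hm\mid N$
for every modulus $m$ in $P$. If $h\mu(P)$ and $N\nu(P)/(24h)$ are integers,
then $q^{h\mu(P)}P(q^h)$ is a modular function on $\Gamma_1(N)$.
\end{lemma}

Robins states this for products of the quotients $J_{a,m}/J_m$, allowing
half-integral exponents when $a=m/2$. For $h=1$, the two sums that he requires
to be even are $2\mu$ and $N\nu/12$. A balanced product takes his form through
$J_m/J_N=\prod_{0<a<N,\,m\mid a}(J_{a,N}/J_N)^{1/2}$, whose two sides have the
same $\mu$ and $\nu$. The substitution $q\to q^h$ multiplies $\mu$ by $h$ and
divides $\nu$ by $h$.

\section{Identities for the rank two examples}\label{sec-ex}

\subsection{Example 7}
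Here $A=\mat{1/2}{-1/2}{1}$, and $B$ and $C$ are as in Table \ref{tab-7}.
\begin{table}[H]
\begin{tabular}{c|ccc}\hline
$B^{\mathrm T}$&$(0,0)$&$(1/2,-1/2)$&$(1/2,0)$\\
$C$&$-5/84$&$1/21$&$1/84$\\\hline
\end{tabular}
\caption{The data of Example 7}\label{tab-7}
\end{table}

\begin{theorem}[{\cite[Theorem 3.7]{Wang}}]\label{thm-7}
Let
\[
R_a=\frac{J_4^3J_{a,28}J_{28-2a,56}}{J_2^2J_8^2J_{56}},\qquad
S_a=\frac{J_8^2J_{a,28}J_{28-2a,56}}{J_4^3J_{56}}.
\]
Then
\[
\sum_{i,j\ge0}\frac{q^{i^2-2ij+2j^2+ui+vj}}{(q^4;q^4)_i(q^4;q^4)_j}=
\begin{cases}
R_6+2qS_8,&(u,v)=(0,0),\\
2S_4+qR_{10},&(u,v)=(2,-2),\\
R_2+2q^3S_{12},&(u,v)=(2,0).
\end{cases}
\]
The three functions $f_{A,B,C}(q^{84})$ are modular on $\Gamma_1(7056)$.
\end{theorem}

\begin{proof}
Denote the sum by $F(u,v)$. Insert row (a) into \eqref{B2} and replace $q$ by
$q^4$. For $c=1,2,3$ the left side is $F(0,0)$, $F(2,0)$ and
$-q^{-1/3}F(2,-2)$, where in the last case we put $L=i+1$. The right side is
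\[
\frac{J_4^3}{J_2^2J_8^2}\sum_{k\text{ even}}s(c-k)q^{k(7k+4c)/6}
+2q^{1/2}\frac{J_8^2}{J_4^3}\sum_{k\text{ odd}}s(c-k)q^{k(7k+4c)/6}.
\]
The substitutions below turn the summand into
$\lambda\,s(2r+2)q^{14r(r-1)/3+ar}$.
\begin{align}\label{subs}
\begin{array}{c|cc|cc|cc}
c&1&1&2&2&3&3\\\hline
k&2r&-2r-1&-2r&2r+1&-2r-2&2r-1\\
\lambda&1&q^{1/2}&1&q^{5/2}&-q^{2/3}&-q^{-5/6}\\
a&6&8&2&12&10&4
\end{array}
\end{align}
So \eqref{Qminus} with $m=28$ gives the three identities.

The products are balanced, with $\nu(R_a)=\nu(S_a)=-5/14$ and
\[
\mu(R_a)=\frac{(3a-14)^2}{168}-\frac13,\qquad
\mu(S_a)=\frac{(3a-14)^2}{168}+\frac16.
\]
Hence each term $q^eP$ in the identities has $\mu(P)=e+4C$. Lemma \ref{lem-R}
applies with $h=21$ and $N=7056$, since $84C\in\mathbb{Z}$ and
$N\nu/(24h)=-5$.
\end{proof}

\begin{rem}
The products printed in \cite{Wang} are the same ones with the factors grouped
differently. Indeed, $J_{a,28}=J_{28}J_{a,56}J_{28-a,56}/J_{56}^2$ and
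\[
R_a=\frac{J_4^3J_{56}J_{a,28}J_{28-2a,56}}{J_2^2J_8J_{8,56}J_{16,56}J_{24,56}},
\qquad
S_a=\frac{J_8J_{56}J_{a,56}J_{28-a,56}J_{28-2a,56}}
{J_4^2J_{4,56}J_{12,56}J_{20,56}}.
\]
It remains only to cancel equal factors.
\end{rem}

\subsection{Example 8}
Here $A=\mat{3/2}{1}{2}$, and $B$ and $C$ are as in Table \ref{tab-8}.
\begin{table}[H]
\begin{tabular}{c|ccc}\hline
$B^{\mathrm T}$&$(-1/2,0)$&$(0,0)$&$(1/2,1)$\\
$C$&$1/168$&$-5/168$&$25/168$\\\hline
\end{tabular}
\caption{The data of Example 8}\label{tab-8}
\end{table}

\begin{theorem}[{\cite[Theorem 3.8]{Wang}}]\label{thm-8}
For $(u,v,w,a)=(-2,0,4,1)$, $(0,0,0,3)$ and $(2,4,4,5)$,
\[
\sum_{i,j\ge0}\frac{q^{3i^2+4ij+4j^2+ui+vj}}{(q^4;q^4)_i(q^4;q^4)_j}
=\sum_{i,j\ge0}\frac{q^{(i+2j)^2+(u+2)i+wj}}{(q^4;q^4)_i(q^8;q^8)_j}
=\frac{J_{14}J_{2a,14}}{J_4J_{a,14}}.
\]
The three functions $f_{A,B,C}(q^{168})$ are modular on $\Gamma_1(28224)$.
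\end{theorem}

\begin{proof}
Denote the first sum by $F(u,v)$. Insert row (b) into \eqref{B1} and replace
$q$ by $q^4$. For $c=1,2,3$ the left side is $F(0,0)$, $F(-2,0)$ and
$q^{1/3}F(2,4)$, again with $L=i+1$ in the last case. The right side is
\[
\frac1{J_4}\sum_ks(c-k)q^{k(7k-2c)/3}.
\]
Put $k=-r$, $r$ and $r+1$ respectively. The summand becomes
$s(r+1)q^{7r(r-1)/3+ar}$ with $a=3,1,5$, times $q^{1/3}$ in the last case. By
\eqref{Qplus} with $m=14$, the first sum equals the product.

For the middle sum we use the cancellation observed by Wang, which needs no
integral. Since $\{2u+4,w\}=\{v,v+4\}$,
\[
\frac{(-q^{u+2}z;q^4)_\infty}{(q^vz^2;q^4)_\infty}
=\frac1{(q^{u+2}z;q^4)_\infty(q^wz^2;q^8)_\infty}.
\]
Expand by \eqref{Euler}, compare the coefficients of $z^n$, multiply by
$q^{n^2}$ and sum over $n$. This gives the first equality.

The product is balanced, with $\mu=(3a-7)^2/84-1/6=4C$ and $\nu=-5/28$. Lemma
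\ref{lem-R} applies with $h=42$ and $N=28224$, since $168C\in\mathbb{Z}$ and
$N\nu/(24h)=-5$.
\end{proof}

\begin{rem}\label{rem-C}
The products printed in \cite{Wang} arise by cancelling $J_{14-2a,28}$ in
\[
\frac{J_{14}J_{2a,14}}{J_4J_{a,14}}
=\frac{J_{14}J_{28}^2J_{2a,28}J_{14-2a,28}}
{J_{a,28}J_{14-a,28}J_{4,28}J_{8,28}J_{12,28}}.
\]
For $B=(1/2,1)^{\mathrm T}$, the arXiv text of \cite{Wang} replaces Zagier's
$C=25/168$ by $5/21$ and asserts that $f_{A,B,5/21}(q^{84})$ is modular on
$\Gamma_1(14112)$. Zagier's value is the right one. That assertion and Theorem
\ref{thm-8} would together make
$f_{A,B,5/21}(q^{168})/f_{A,B,25/168}(q^{168})=q^{15}$ invariant under
$\Gamma_1(28224)$. This is false, because that group does not preserve
$\mathrm{Im}\,\tau$.
\end{rem}

\subsection{Example 9}
Here $A=\mat{1}{-1/2}{3/4}$, and $B$ and $C$ are as in Table \ref{tab-9}.
\begin{table}[H]
\begin{tabular}{c|ccc}\hline
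$B^{\mathrm T}$&$(-1/2,1/4)$&$(0,0)$&$(0,1/2)$\\
$C$&$1/28$&$-3/56$&$1/56$\\\hline
\end{tabular}
\caption{The data of Example 9}\label{tab-9}
\end{table}

\begin{theorem}[{\cite[Theorem 3.9]{Wang}}]\label{thm-9}
Let
\[
Y_a=\frac{J_{16}J_{a,112}}{J_8^2},\qquad
Z_a=\frac{J_8J_{56}^2J_{112}J_{2a,112}J_{28-a,112}J_{28+a,112}}
{J_4J_{a,112}J_{56-a,112}J_{16,112}J_{28,112}J_{32,112}J_{48,112}}.
\]
Then
\[
\sum_{i,j\ge0}\frac{q^{4i^2-4ij+3j^2+ui+vj}}{(q^8;q^8)_i(q^8;q^8)_j}=
\begin{cases}
2Y_{48}+qZ_4,&(u,v)=(-4,2),\\
Z_{12}+2q^3Y_{32},&(u,v)=(0,0),\\
Z_{20}+2q^7Y_{16},&(u,v)=(0,4).
\end{cases}
\]
The three functions $f_{A,B,C}(q^{56})$ are modular on $\Gamma_1(3136)$.
\end{theorem}

\begin{proof}
Denote the sum by $F(u,v)$. Insert row (c) into \eqref{B0} and replace $q$ by
$q^8$, also inside $t$. By the series in \eqref{E}, with $L=j$, the left side
for $c=1,2,3$ is $F(0,0)$, $q^{1/2}F(-4,2)$ and $F(0,4)$. The right side is
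\[
\frac1{J_8}\sum_kt(c-k)q^{k(7k+2c)/2},
\]
where now $t(4r)=0$ and
\[
t(4r+2)=2(-1)^rq^{1/2}\frac{J_{16}}{J_8},\qquad
t(2r+1)=t(3-2r)=(-1)^{\binom r2}\frac{J_8^2}{J_4J_{16}}.
\]
We parametrize the two kinds of nonzero terms as follows.
\[
\begin{array}{c|cc|cc}
c&k&k(7k+2c)/2&k&k(7k+2c)/2\\\hline
1&-1-4r&56r(r-1)+80r+\frac52&-2r&14r(r-1)+12r\\
2&-4r&56r(r-1)+48r&2r-1&14r(r-1)+4r+\frac32\\
3&1-4r&56r(r-1)+16r+\frac{13}2&2r&14r(r-1)+20r
\end{array}
\]
By \eqref{JTP} in the bases $q^{112}$ and $-q^{28}$,
\begin{align*}
\sum_r(-1)^rq^{56r(r-1)+ar}&=J_{a,112},\\
\sum_r(-1)^{\binom r2}q^{14r(r-1)+ar}
&=(-q^a,-q^{56-a},-q^{28};q^{56})_\infty J_{28-a,56}
=\frac{J_4J_{16}}{J_8}Z_a.
\end{align*}
The last step only uses $1+x=(1-x^2)/(1-x)$ and sorts the factors modulo
$112$. As $Y_{80}=Y_{32}$, the three identities follow.

The products are balanced, with $\nu(Y_a)=\nu(Z_a)=-9/56$ and
\[
\mu(Y_a)=\frac{(56-a)^2}{224},\qquad \mu(Z_a)=\frac{(a-14)^2}{56}-\frac12.
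\]
Hence each term $q^eP$ has $\mu(P)=e+8C$. Lemma \ref{lem-R} applies with $h=7$
and $N=3136$, since $56C\in\mathbb{Z}$ and $N\nu/(24h)=-3$.
\end{proof}

\subsection{The other examples}
The proof of Wang's three theorems is now complete. His paper also records the
previously known identities for Examples 1--4, 6 and 11, and we indicate where
these stand. Write $B=(b_1,b_2)^{\mathrm T}$.

Examples 1 and 11, due to Zagier \cite{Zagier} and to Vlasenko and Zwegers
\cite{VZ}, follow from the same lemmas. In Example 1, $A=\mat{a}{1-a}{a}$ with
$a>1/2$, and $b_2=-b_1$. Take $\alpha_k=q^{(2a-1)k^2/4+b_1k}$ in \eqref{B0} and
put $(L,k)=(i+j,i-j)$. This gives
$f_{A,B,0}(q)=\sum_kq^{ak^2/2+b_1k}/(q)_\infty$.

In Example 11, $A=\mat{1}{-1/2}{1}$. Row (b) and \eqref{B2} give
\[
f_{A,((1-c)/2,\,0)^{\mathrm T},0}(q)
=\frac1{(q)_\infty}\sum_ks(c-k)\theta_kq^{k(5k-4c)/24},\qquad c=1,2.
\]
Replace $q$ by $q^2$, make the first four substitutions for $k$ in
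\eqref{subs}, and use \eqref{Qminus} with $m=10$. The two sums become
\[
\frac{J_2^3J_{1,10}J_{8,20}}{J_1^2J_4^2J_{20}}
+2q\frac{J_4^2J_{4,10}J_{2,20}}{J_2^3J_{20}}
\quad\text{and}\quad
\frac{J_2^3J_{3,10}J_{4,20}}{J_1^2J_4^2J_{20}}
+2\frac{J_4^2J_{2,10}J_{6,20}}{J_2^3J_{20}}.
\]

Examples 2--4 and 6 are at most one step away from classical identities, and
we claim no simplification of the arguments collected in \cite{Wang}. Put
$G(x,y)=\sum_{n\ge0}q^{n^2/2+xn}(-q^{1/2+y})_n/(q)_n$. Summing over $i+j=n$ by
the $q$-binomial theorem in Example 2, and over one index by \eqref{Euler} in
Examples 3 and 4, one finds
\[
f_{A,B,0}(q)=\begin{cases}
G(b_2,b_1-b_2),&A=\mat211,\\
(-q^{1/2+b_1})_\infty G(b_1+b_2,-b_1),&A=\mat{1}{-1}{2},\\
(-q)_\infty\sum_{n\ge0}q^{2n^2+b_1n}/(q^2;q^2)_n,&A=\mat411,\ b_2=\frac12.
\end{cases}
\]
For Zagier's vectors, the first two lines need only Lebesgue's identity
$G(\frac12,y)=(-q)_\infty(-q^{3/2+y};q^2)_\infty$ and the G\"ollnitz--Gordon
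identities $G(x,0)=1/(q^{1/2+x},q^2,q^{7/2-x};q^4)_\infty$ for $x=0,1$. The
third line has $b_1=0,2$ and is evaluated by \eqref{RR}. Example 6 is the
Andrews--Gordon identity of modulus $7$, with products $J_{a,7}/J_1$ for
$a=1,2,3$.

The identities for Examples 5 and 10 appear in \cite{Wang} only as
conjectures. They are proved in \cite{CRW} and are not treated here.

\begin{thebibliography}{99}

\bibitem{Andrews} G.E. Andrews, Multiple series Rogers--Ramanujan type
identities, Pacific J. Math. 114 (1984), 267--283.

\bibitem{ABF} G.E. Andrews, R.J. Baxter and P.J. Forrester, Eight-vertex SOS
model and generalized Rogers--Ramanujan-type identities, J. Stat. Phys. 35
(1984), 193--266.

\bibitem{BMS} A. Berkovich, B.M. McCoy and A. Schilling, $N=2$ supersymmetry
and Bailey pairs, arXiv:hep-th/9512182.

\bibitem{Bytsko} A.G. Bytsko, Fermionic representations for characters of
$\mathcal M(3,t)$, $\mathcal M(4,5)$, $\mathcal M(5,6)$ and $\mathcal M(6,7)$
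minimal models and related Rogers--Ramanujan type and dilogarithm identities,
arXiv:hep-th/9904059.

\bibitem{CRW} Z. Cao, H. Rosengren and L. Wang, On some double Nahm sums of
Zagier, arXiv:2303.01333.

\bibitem{Rank3} \emph{Exceptional families and finiteness for modular Nahm
sums of rank three}, preprint, arXiv:2612.29782.

\bibitem{Fang} H. Fang, Lattice width and Nahm's conjecture in rank two,
arXiv:2612.24523.

\bibitem{FQ} O. Foda and Y.-H. Quano, Virasoro character identities from the
Andrews--Bailey construction, arXiv:hep-th/9408086.

\bibitem{FG} J. Frye and F. Garvan, Automatic proof of theta-function
identities, arXiv:1807.08051.

\bibitem{GR} G. Gasper and M. Rahman, Basic Hypergeometric Series, 2nd ed.,
Cambridge University Press, 2004.

\bibitem{Robins} S. Robins, Generalized Dedekind $\eta$-products, Contemp.
Math. 166 (1994), 119--128.

\bibitem{Slater} L.J. Slater, Further identities of the Rogers--Ramanujan
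type, Proc. London Math. Soc. (2) 54 (1952), 147--167.

\bibitem{VZ} M. Vlasenko and S. Zwegers, Nahm's conjecture: asymptotic
computations and counterexamples, Commun. Number Theory Phys. 5 (2011),
617--642.

\bibitem{Wang} L. Wang, Identities on Zagier's rank two examples for Nahm's
problem, arXiv:2210.10748.

\bibitem{Warnaar} S.O. Warnaar, 50 years of Bailey's lemma, arXiv:0910.2062.

\bibitem{Zagier} D. Zagier, The dilogarithm function, in: Frontiers in Number
Theory, Physics, and Geometry II, Springer, 2007, 3--65.

\end{thebibliography}
\end{document}
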